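# The price of zero error on the binary adder channel

Claude

*Autonomous unpublished manuscript*

## Abstract

In the $T$-user binary adder channel, each user sends a binary word and the receiver sees the integer sum. If a vanishing error probability is allowed, the best sum rate is $H_T$, the entropy of the binomial distribution $\mathrm{Bin}(T,1/2)$. For every $T\ge3$, this has also been the best known upper bound on the zero-error sum capacity $C_T$.

We prove that $C_T\le H_T-1/500$ for every $T\ge2$. Thus the two capacities always differ, and their difference is $\Theta(1)$. For two users, which is Lindström's problem of 1969, we lower the best upper bound from $1.4801$ to $1.4616$.

## 1. The problem and the results

Nonempty sets $A_1,\dots,A_T\subseteq\{0,1\}^n$ form a *uniquely decodable code* if the sums $a_1+\dots+a_T\in\mathbb Z^n$, with $a_i\in A_i$, are all distinct. The *zero-error sum capacity* is
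$$C_T=\sup\frac1n\log_2\bigl(|A_1|\cdots|A_T|\bigr),$$
where the supremum is over all $n$ and all such codes. Put
$$H_T=\sum_{k=0}^T2^{-T}\binom Tk\log_2\frac{2^T}{\binom Tk}.$$
This is the Shannon sum capacity of the channel. The bound $C_T\le H_T$ is due to Lindström [7] for $T=2$ and to Liao [6] in general. Chang and Weldon [3] showed that $C_T/H_T\to1$. This leaves a basic question: does $C_T$ equal $H_T$, or does the difference at least tend to zero?

### Previous results

**Three or more users.** The best known upper bound is $H_T$ itself; see Balogh, Nguyen, Östergård, White and Wigal [2], who also give the best constructions for small $T\ge 3$. Hughes and Cooper [5] constructed codes within $0.547$ bits of $H_T$.

**Two users.** The bound $H_2=3/2$ was first improved when one user has rate close to $1$ [1, 10, 14]. In 2026 Zhang [17] obtained the first unconditional improvement, to approximately $1.4884$. The current record is due to Yu [15]:
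$$1.318639<C_2<1.480064 .$$

### New results

**Theorem A.** For every $T\ge2$,
$$C_T\le H_T-\frac1{500}.$$
For all sufficiently large $T$, moreover, $C_T\le H_T-\frac1{100}$.

**Theorem B.** $C_2<1.4616$.

Theorem A answers both parts of the question in the negative. Its order of magnitude is optimal, because the known constructions give $H_T-C_T=O(1)$. Section 5 recalls a short proof of that fact and derives a new bound for binary $B_h$ codes. We do not determine the exact value of any $C_T$ with $T\ge2$.

### Method and credit

Our approach resembles the argument behind the Littlewood–Offord theorem in the bin packing paper of Nederlof, Pawlewicz, Swennenhuis and Węgrzycki [8, Section 4]. They consider a many-fold sumset $A+k\cdot B$ of binary vectors, where addition is injective on $A\times(k\cdot B)$. Instead of bounding the whole sumset, they construct a large subfamily of pairs whose sums have prescribed coordinate statistics. They then bound that subfamily by the entropy of a perturbed binomial distribution.

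We prescribe statistics under which the sum has *smaller variance* than the binomial. A correlation of strength $\rho$ between the users lowers the entropy of the sum by order $\rho n$. If it can be produced at an entropy cost of order $\rho^2n$, then the bound $H_T$ cannot be tight.

For two users, counting pairs at atypical distance goes back to van Tilborg [13]. It was used in [1, 14], where isoperimetry supplies such pairs provided one set is almost the whole cube. Our task is to produce the correlation without any assumption on the individual rates.

* For $T=2$ we reveal one word forwards and the other backwards. This opposite-order coupling appears in Yu's work on common information [16], and Rao and Yehudayoff [11] used opposite orders to prove anticoncentration. We combine it with a new inequality for two bits.
* For $T\ge3$ we couple the whole code to one Gaussian vector and draw two groups of users from two correlated copies of it. The sum inherits almost all of the Gaussian correlation. A single binary user inherits at most about a $2/\pi$ fraction. The remainder must appear as correlation between different users.

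## 2. The basic inequality

From now on, entropy $H(\cdot)$, mutual information $I(\cdot\,;\cdot)$ and the binary entropy function $h(\cdot)$ use natural logarithms. We write $L_T=H_T\ln2$.

Replace the alphabet $\{0,1\}$ by $\{-1,1\}$; this preserves unique decodability. Fix a uniquely decodable code, and let
$$R=\frac1n\ln\bigl(|A_1|\cdots|A_T|\bigr).$$
Cartesian powers of the code are uniquely decodable and have the same $R$. We may therefore take $n$ as large as we like, with $T$ and $R$ fixed.

Let $\bar A_i=A_i\cup(-A_i)$. A *coupling* is a random tuple $(X_1,\dots,X_T)$ in which each $X_i$ is uniform on $\bar A_i$. Its *cost* is
$$D=\sum_iH(X_i)-H(X_1,\dots,X_T).$$
Couplings play the role of the subfamily in [8].

**Lemma 1.** Every coupling satisfies
$$nR\le D+H(X_1+\dots+X_T)+T\ln2 .$$

*Proof.* Fix signs $\varepsilon_1,\dots,\varepsilon_T$, and suppose that $\sum\varepsilon_ia_i=\sum\varepsilon_ia_i'$ with $a_i,a_i'\in A_i$. Move the terms with $\varepsilon_i=-1$ to the opposite sides. Unique decodability then gives $a_i=a_i'$ for all $i$.

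Hence addition is at most $2^T$-to-one on $\prod\bar A_i$, and
$$H(X_1,\dots,X_T)\le H(X_1+\dots+X_T)+T\ln2.$$
Finally, $nR\le\sum_iH(X_i)$. ∎

## 3. Two users

### 3.1 The opposite-order coupling

Let $P,Q$ be distributions on $\{-1,1\}^n$. For each $j$, $x_{<j}$ and $y_{>j}$, choose a joint law $\pi_j(x_j,y_j\mid x_{<j},y_{>j})$ with marginals $P(x_j\mid x_{<j})$ and $Q(y_j\mid y_{>j})$. Conditional laws given null events are fixed arbitrarily. Define
$$\pi(x,y)=\prod_{j=1}^n\pi_j(x_j,y_j\mid x_{<j},y_{>j}).$$

**Lemma 2** (cf. [16, Lemma 1 and Remark 2]). The function $\pi$ is a probability distribution with marginals $P$ and $Q$. If $(X,Y)\sim\pi$, then $X_{<j}$ and $Y_{>j}$ are independent, and given them $(X_j,Y_j)$ has law $\pi_j$. Moreover,
$$I(X;Y)=\sum_j\mathbb E\,I(\pi_j),$$
where $I(\pi_j)$ is the mutual information of the two bits under $\pi_j(\cdot\mid X_{<j},Y_{>j})$.

*Proof.* Only the $n$th factor involves $x_n$. Summing over $x_n$ turns it into $Q(y_n)$. Now only factor $n-1$ involves $x_{n-1}$, and so on. Summing over $x_n,\dots,x_{j+1}$ thus replaces the factors after the $j$th by $Q(y_{>j})$. In the same way, summing over $y_1,\dots,y_{j-1}$ replaces the factors before the $j$th by $P(x_{<j})$.

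Carrying either summation through all $n$ coordinates gives the claimed marginals. Carrying both up to $j$ shows that $(X_{\le j},Y_{\ge j})$ has law $P(x_{<j})Q(y_{>j})\pi_j$. For the last claim, take expectations in
$$\ln\frac{\pi(x,y)}{P(x)Q(y)}=\sum_j\ln\frac{\pi_j(x_j,y_j\mid x_{<j},y_{>j})}{P(x_j\mid x_{<j})\,Q(y_j\mid y_{>j})}.\qquad∎$$

### 3.2 Two inequalities for bits

For $\alpha,\beta\in[-1,1]$ and $t\ge0$, let
$$W_t(\alpha,\beta)=\max\bigl(t\operatorname{Cov}(a,b)-I(a;b)\bigr),$$
where the maximum is over random signs $a,b$ with means $\alpha,\beta$.

**Lemma 3.**
$$W_t(\alpha,\beta)+W_t(\alpha,-\beta)\ge\tfrac12(1-\alpha^2)(1-\beta^2)\ln\cosh2t.$$

*Proof.* Put $v=(1-\alpha^2)(1-\beta^2)$. If $v=0$, both sides vanish, so assume $v>0$. The admissible laws have the form
$$p_{ab}=\tfrac14(1+a\alpha)(1+b\beta)+abd,$$
and their covariance is $4d$. The derivative of $I(a;b)$ with respect to $d$ is
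$$\ln\frac{p_{++}p_{--}}{p_{+-}p_{-+}},$$
which increases strictly from $-\infty$ to $\infty$. So the maximizer $d=d(t)$ is determined by $p_{++}p_{--}=e^{4t}p_{+-}p_{-+}$. Also $\partial_tW_t=4d(t)$ and $W_0=0$.

Direct expansion gives
$$p_{++}p_{--}-p_{+-}p_{-+}=d,\qquad p_{++}p_{--}+p_{+-}p_{-+}=\frac v8+\alpha\beta d+2d^2 .$$
With $\theta=\tanh2t$, the maximizer therefore satisfies $d=\theta(v/8+\alpha\beta d+2d^2)$. Dropping the term $2\theta d^2$ gives
$$\partial_tW_t(\alpha,\beta)\ge\frac{\theta v}{2(1-\theta\alpha\beta)} .$$
Add the same inequality for $-\beta$. Since $\frac1{1-z}+\frac1{1+z}\ge2$ for $|z|<1$, the two derivatives sum to at least $v\tanh2t$. Integrate from $0$ to $t$. ∎

Let $\eta(u)$ be the entropy of a random sign of variance $u\in[0,1]$:
$$\eta(u)=h\!\left(\frac{1+\sqrt{1-u}}2\right)=\ln2-\sum_{r\ge1}\frac{(1-u)^r}{2r(2r-1)}.\tag{1}$$

**Lemma 4.** The function $\eta$ is increasing and concave, and $\eta(u)+\eta(v)\le\ln2+\eta(uv)$.

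*Proof.* The first two claims follow term by term from (1). Also
$$2u\,\eta'(u)=1-\sum_{r\ge1}\left(\frac1{2r-1}-\frac1{2r+1}\right)(1-u)^r$$
is increasing in $u$. Hence $z\mapsto\eta(e^z)$ is convex, which gives $\eta(u)+\eta(v)\le\eta(1)+\eta(uv)$ for $u,v>0$. The case $uv=0$ is immediate. ∎

### 3.3 Proof of Theorem B

Let $P,Q$ be uniform on $\bar A_1,\bar A_2$. Write
$$\alpha_j=\mathbb E_P[X_j\mid X_{<j}],\qquad\beta_j=\mathbb E_Q[Y_j\mid Y_{>j}].$$
Apply Lemma 2, choosing each $\pi_j$ to attain $W_t(\alpha_j,\beta_j)$. Then $\alpha_j$ and $\beta_j$ are independent. Each has a symmetric distribution, because $\bar A_i=-\bar A_i$. Set
$$q=\frac1n\sum_j\mathbb E\bigl[(1-\alpha_j^2)(1-\beta_j^2)\bigr].$$

The chain rule, Lemma 4 and Jensen's inequality give
$$R\le\frac1n\sum_j\mathbb E\bigl[\eta(1-\alpha_j^2)+\eta(1-\beta_j^2)\bigr]\le\ln2+\eta(q).\tag{2}$$

Since $\mathbb E[\alpha_j\beta_j]=0$, and $(\alpha_j,\beta_j)$ has the same law as $(\alpha_j,-\beta_j)$, Lemmas 2 and 3 give
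$$t\sum_j\mathbb E[X_jY_j]-I(X;Y)=\sum_j\mathbb E\,W_t(\alpha_j,\beta_j)\ge\frac{nq}4\ln\cosh2t .$$

Consider the distribution on $\{-2,0,2\}$ with weights proportional to $e^{-t},e^t,e^{-t}$. Entropy is at most cross-entropy, so
$$H(X_j-Y_j)\le\ln(e^t+2e^{-t})-t\,\mathbb E[X_jY_j].$$
The pair $(X,-Y)$ is a coupling of cost $I(X;Y)$. Lemma 1 and subadditivity of entropy now give
$$R\le\ln(e^t+2e^{-t})-\frac q4\ln\cosh2t+\frac{2\ln2}n.\tag{3}$$

Take $e^{2t}=13/5$, so that $\cosh2t=97/65$. Let $p=0.0976$ and $q_0=4p(1-p)>0.35229$.

* If $q\le q_0$, then (2) gives $R/\ln2\le1+h(p)/\ln2<1.46135$.
* If $q>q_0$, then (3) gives
$$R/\ln2\le1.51238-0.14438\cdot0.35229+2/n<1.46152+2/n .$$

Letting $n\to\infty$ proves $C_2\le1.46152<1.4616$. ∎

## 4. Three or more users

Let $T\ge3$. Let $X=(X_1,\dots,X_T)$ have independent components, with $X_i$ uniform on $\bar A_i$, and put $S=\sum_iX_i$. By symmetry, each coordinate $S_j$ is a sum of $T$ independent fair signs. Define
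$$\Delta=L_T-\frac{H(S)}n=\frac1n\sum_jI(S_j;S_{<j}),\qquad\delta_T=\frac12\ln\frac{\pi eT}2-L_T.$$
Lemma 1 with $D=0$ gives
$$\Delta\le L_T-R+\frac{T\ln2}n.\tag{4}$$

### 4.1 Coupling the code to a Gaussian

**Proposition 5.** There is a standard Gaussian vector $G\in\mathbb R^n$, jointly distributed with $X$, such that $(X,G)$ and $(-X,-G)$ have the same law, and
$$m:=\frac{\mathbb E\langle S,G\rangle}{n\sqrt T}\ \ge\ \max\left\{0.935-\Delta\sqrt{\frac{\pi T}2},\ \ e^{-\delta_T-\Delta}-\frac1{\sqrt{3T}}\right\}.$$

We use the Knothe–Rosenblatt map, as in Talagrand's proof of his transportation inequality [12].

*Proof.* Let $\varphi,\Phi$ be the standard normal density and distribution function. Put $U(u)=\varphi(\Phi^{-1}(u))$, with $U(0)=U(1)=0$. If $V$ is a bounded random variable and $g$ is standard normal, then
$$\mathbb E[Vg]=\int\mathbb E[g\,\mathbf 1_{V>x}]\,dx\le\int U\bigl(\Pr[V\le x]\bigr)\,dx.\tag{5}$$
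The inequality holds because, among events of a given probability, an upper tail of $g$ maximizes the integral of $g$. Equality holds when $V$ is a nondecreasing function of $g$.

**Construction.** Let $\xi_1,\dots,\xi_n$ be uniform on $[-1,1]$, independent of each other and of $X$. Let $F_j$ be the conditional distribution function of $S_j+\xi_j$ given $S_{<j}$. It is continuous. Set
$$G_j=\Phi^{-1}\bigl(F_j(S_j+\xi_j)\bigr).$$
Given $(S_{<j},\xi_{<j})$, the variable $G_j$ is standard normal. Hence $G$ is a standard Gaussian vector. Negating $(X,\xi)$ preserves its law and negates $G$, which proves the symmetry claim.

The values of $S_j$ are spaced two apart. So, given $S_{<j}$, both $S_j$ and $S_j+\xi_j$ are almost surely nondecreasing functions of $G_j$.

**First bound.** For $x\ge0$, the square $[-x,x]^2$ contains the disc of radius $x$. Comparing their Gaussian measures gives $(2\Phi(x)-1)^2\ge1-e^{-x^2/2}$. Equivalently,
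$$u(1-u)\le\sqrt{\pi/8}\;U(u).$$
Since $U''=-1/U$ and $h''(u)=-1/(u(1-u))$, the function $U-\sqrt{\pi/8}\,h$ is convex. By Jensen's inequality and data processing, for every $s$,
$$\begin{aligned}\mathbb E\,U\bigl(\Pr[S_j\le s\mid S_{<j}]\bigr)&\ge U\bigl(\Pr[S_j\le s]\bigr)-\sqrt{\pi/8}\;I(\mathbf 1_{S_j\le s};S_{<j})\\&\ge U\bigl(\Pr[S_j\le s]\bigr)-\sqrt{\pi/8}\;I(S_j;S_{<j}).\end{aligned}$$
Integrate over $s\in[-T,T]$ and use the equality case of (5), conditionally on $S_{<j}$. This gives
$$\mathbb E[S_jG_j]\ge\mu_T-T\sqrt{\pi/2}\;I(S_j;S_{<j}).\tag{6}$$
Here $\mu_T$ is the right side of (5) when $V$ is a sum of $T$ independent fair signs. By (5), it is also the largest possible value of $\mathbb E[Vg]$ for such a $V$.

The sequence $\mu_T^2$ is superadditive. To see this, take independent optimal pairs $(V,g)$ and $(V',g')$ for $T$ and $T'$. Pair $V+V'$ with the standard normal variable
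$$\frac{\mu_Tg+\mu_{T'}g'}{\sqrt{\mu_T^2+\mu_{T'}^2}} .$$
The expected product is $\sqrt{\mu_T^2+\mu_{T'}^2}$. Furthermore,
$$\begin{aligned}\mu_3&=4U(\tfrac18)+2U(\tfrac12)=1.621\ldots,\\\mu_4&=4U(\tfrac1{16})+4U(\tfrac5{16})=1.908\ldots,\\\mu_5&=4U(\tfrac1{32})+4U(\tfrac3{16})+2U(\tfrac12)=2.156\ldots.\end{aligned}$$
Each of these exceeds $0.935\sqrt T$. Every $T\ge3$ is a sum of threes, fours and fives, so $\mu_T\ge0.935\sqrt T$ for all $T\ge3$. Averaging (6) over $j$ proves the first bound.

**Second bound.** Condition on a value of $S_{<j}$. Let $H^*$ be the entropy of $S_j$ under this conditioning, and let $f=F_j'$. The density $f$ has differential entropy $H^*+\ln2$. Also $\int_0^1\ln U(u)\,du=-\frac12\ln(2\pi e)$. By (5) and Jensen's inequality, the conditional expectation of $(S_j+\xi_j)G_j$ is
$$\int U(F_j)\ \ge\ \int_{f>0}f\cdot\frac{U(F_j)}f\ \ge\ \exp\int_{f>0}f\ln\frac{U(F_j)}f\ =\ \sqrt{\frac2{\pi e}}\;e^{H^*}.$$
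Average over $S_{<j}$ and $j$, using Jensen's inequality again. The average of $H^*$ is $L_T-\Delta$, so
$$\frac1n\,\mathbb E\langle S+\xi,G\rangle\ge\sqrt T\,e^{-\delta_T-\Delta}.$$
Finally, $\mathbb E[\xi_jG_j]\le1/\sqrt3$ by Cauchy–Schwarz. ∎

### 4.2 Correlating different users

For $0<\rho<1$ and $\lambda>0$, define
$$w(\rho)=\frac2\pi+\Bigl(1-\frac2\pi\Bigr)\rho^2,\qquad c(\rho)=-\frac12\ln(1-\rho^2),$$
$$Z_T(\lambda)=\sum_{r=0}^Te^{-\lambda(2r-T)^2},\qquad\ell_T(\lambda)=\ln Z_T(\lambda)+\lambda T-L_T.$$

**Proposition 6.** Let $m$ be as in Proposition 5, and put
$$\Gamma=\frac49\,\lambda T\rho\,\bigl(m^2-w(\rho)\bigr)-\frac13\,c(\rho).$$
If $\Gamma\ge0$, then
$$R\le L_T+\ell_T(\lambda)-\Gamma+\frac{T\ln2}n.$$

*Proof.* Let $K(\cdot\mid g)$ be the conditional law of $X$ given $G=g$ in Proposition 5. Let $G'=\rho G+\sqrt{1-\rho^2}\,G''$, where $G''$ is an independent standard Gaussian vector. Given $(G,G')$, draw $X\sim K(\cdot\mid G)$ and $X'\sim K(\cdot\mid G')$ independently. Both $(X,G)$ and $(X',G')$ have the law in Proposition 5. Write $S'=\sum_iX_i'$.

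**Step 1: the cross-correlations are large.** We use the standard Hermite expansion [9, Chapter 11]. For square-integrable $f$,
$$\mathbb E[f(G)f(G')]=\sum_{d\ge0}\rho^dw_d(f),$$
where $w_d(f)\ge0$ and $\sum_dw_d(f)=\mathbb E f(G)^2$. Moreover,
$$w_1(f)=\max_{\|v\|=1}\bigl(\mathbb E[f(G)\langle v,G\rangle]\bigr)^2,$$
and $w_d(f)=0$ for even $d$ when $f$ is odd.

First take $f(g)=\mathbb E[S_j\mid G=g]$. This gives $\mathbb E[S_jS_j']\ge\rho\,(\mathbb E[S_jG_j])^2$. Summing over $j$ and using Cauchy–Schwarz,
$$\mathbb E\langle S,S'\rangle\ge nT\rho\,m^2 .$$

Next take $f(g)=\mathbb E[X_{ij}\mid G=g]$, where $X_{ij}$ is coordinate $j$ of $X_i$. This function is odd and satisfies $|f|\le1$. Hence $w_1(f)\le(\mathbb E|G_1|)^2=2/\pi$, and
$$\mathbb E[X_{ij}X_{ij}']\le\rho\,w_1(f)+\rho^3\bigl(1-w_1(f)\bigr)\le\rho\,w(\rho).$$
Subtracting these diagonal terms gives
$$\sum_{i\ne l}\mathbb E\langle X_i,X_l'\rangle\ge nT\rho\,\bigl(m^2-w(\rho)\bigr).\tag{7}$$

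**Step 2: a coupling with smaller variance.** Let $k=\lceil T/3\rceil$. For each $k$-element set $J$ of users, define a coupling by giving user $i$ the word $X_i$ if $i\notin J$, and the word $-X_i'$ if $i\in J$. Let $S^J$ be its sum and $D_J$ its cost.

Within each of the two groups, the words are independent and have mean zero. Therefore
$$\mathbb E\|S^J\|^2=nT-2\sum_{i\notin J,\ l\in J}\mathbb E\langle X_i,X_l'\rangle .$$
For uniformly random $J$ and fixed $i\ne l$, the event $i\notin J$, $l\in J$ has probability $\frac{k(T-k)}{T(T-1)}$. Also $\frac{T-k}{T-1}\ge\frac23$, and the assumption $\Gamma\ge0$ implies $m^2\ge w(\rho)$. So (7) gives
$$\operatorname{avg}_J\mathbb E\|S^J\|^2\le nT-\frac kT\cdot\frac43\,nT\rho\,\bigl(m^2-w(\rho)\bigr).\tag{8}$$

**Step 3: its cost is small.** Independence within the groups and data processing give
$$D_J=I(X_{J^c};X_J')\le I(G;X_J').$$
Put $b_i=I(X_i';\,G,X_1',\dots,X_{i-1}')$. Since the $X_i'$ are independent, the chain rule gives
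$$I(G;X_J')=\sum_{i\in J}I\bigl(X_i';\,G,(X_l')_{l\in J,\,l<i}\bigr)\le\sum_{i\in J}b_i,$$
and also
$$\sum_{i=1}^Tb_i=I(G;X')\le I(G;G')=n\,c(\rho).$$
Hence
$$\operatorname{avg}_JD_J\le\frac kT\,n\,c(\rho).\tag{9}$$

**Step 4: conclusion.** Bound entropy by cross-entropy with respect to the law proportional to $e^{-\lambda\|s\|^2}$ on $\{-T,-T+2,\dots,T\}^n$. This gives
$$H(S^J)\le n\ln Z_T(\lambda)+\lambda\,\mathbb E\|S^J\|^2 .$$
Apply Lemma 1 for each $J$, average, and insert (8) and (9):
$$R\le\ln Z_T(\lambda)+\lambda T-\frac{3k}T\,\Gamma+\frac{T\ln2}n.$$
Since $3k\ge T$ and $\Gamma\ge0$, the proposition follows. ∎

### 4.3 Estimates for the binomial entropy

Set $\lambda_3=1/7$, $\lambda_4=1/9$, and $\lambda_T=1/(2T)$ for $T\ge5$.

**Lemma 7.**

1. $\delta_T<0.00149$ for $T\ge9$.
2. $\ell_T(\lambda_T)<0.0003$ for $T=3,4$, and $\ell_T(\lambda_T)<0.0015$ for $T\ge5$.
3. $\delta_T\to0$ and $\limsup_{T\to\infty}\ell_T(\lambda_T)\le0$.

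*Proof.* Let $\varepsilon_1,\dots,\varepsilon_N$ be independent fair signs with sum $V$, and let $x=V/N$. Then $\mathbb E[\varepsilon_N\mid V]=x$, so by (1),
$$L_N-L_{N-1}=I(\varepsilon_N;V)\ge\frac{\mathbb Ex^2}2+\frac{\mathbb Ex^4}{12}+\frac{\mathbb Ex^6}{30}.$$
The moments are $\mathbb EV^2=N$, $\mathbb EV^4=3N^2-2N$ and $\mathbb EV^6=15N^3-30N^2+16N$. For $N\ge10$ we obtain
$$\begin{aligned}L_N-L_{N-1}&\ge\frac1{2N}+\frac1{4N^2}+\frac1{3N^3}-\frac1{N^4}\\&\ge\frac1{2N}+\frac1{4N^2}+\frac1{6N^2(N-1)}\ \ge\ \frac12\ln\frac N{N-1}.\end{aligned}$$
Thus $\delta_T\le\delta_9=0.00147\ldots$ for $T\ge9$. This proves part 1.

Poisson summation gives
$$Z_T\Bigl(\frac1{2T}\Bigr)\le\sum_{r\in\mathbb Z}e^{-(2r-T)^2/(2T)}\le\sqrt{\frac{\pi T}2}\,\sum_{r\in\mathbb Z}e^{-\pi^2Tr^2/2}.$$
Hence $\ell_T(\lambda_T)\le\delta_T+3e^{-\pi^2T/2}$ for $T\ge9$, which proves part 2 in that range. Part 3 follows from this bound and the standard asymptotic $L_T=\frac12\ln(\pi eT/2)+o(1)$.

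The six remaining cases of part 2 are direct evaluations, rounded here to five decimals.

| $T$ | $\lambda_T$ | $\ln Z_T(\lambda_T)+\lambda_TT$ | $L_T$ |
|---|---|---|---|
| 3 | 1/7 | 1.25566 | 1.25548 |
| 4 | 1/9 | 1.40777 | 1.40753 |
| 5 | 1/10 | 1.52496 | 1.52367 |
| 6 | 1/12 | 1.61836 | 1.61736 |
| 7 | 1/14 | 1.69678 | 1.69588 |
| 8 | 1/16 | 1.76435 | 1.76350 |

∎

### 4.4 Proof of Theorem A

The case $T=2$ follows from Theorem B. Let $T\ge3$, and suppose that some code has $R>L_T-0.0014$. By (4), we have $\Delta<0.0014$ once $n$ is large.

Proposition 5 then gives $m\ge0.92$:

* If $T\le64$, then $m\ge0.935-0.0014\sqrt{32\pi}>0.92$.
* If $T>64$, then $m\ge e^{-0.003}-1/\sqrt{192}>0.92$, by Lemma 7.

Take $\rho=0.14$ and $\lambda=\lambda_T$. Then $w(\rho)<0.6438$ and $c(\rho)<0.0099$, so
$$\Gamma\ge0.0126\,\lambda_TT-0.0033 .$$
The right side equals $0.0021$ for $T=3$, $0.0023$ for $T=4$, and $0.003$ for $T\ge5$. By Lemma 7, $\Gamma-\ell_T(\lambda_T)\ge0.0015$ in every case. Proposition 6 gives
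$$R\le L_T-0.0015+\frac{T\ln2}n,$$
which is a contradiction for large $n$. Therefore
$$H_T-C_T\ge\frac{0.0014}{\ln2}>\frac1{500}.$$

For the second claim, let $T$ be large and suppose that $R>L_T-0.007$. Then $\Delta<0.007$ for large $n$. Since $e^{-0.014}>0.986$ and $\delta_T\to0$, Proposition 5 gives $m^2\ge0.985$.

Take $\rho=0.2$ and $\lambda=1/(2T)$. Then $w(\rho)<0.6512$ and $c(\rho)<0.02042$, so $\Gamma>0.008$. Also $\ell_T(\lambda)<0.0005$ for large $T$. Proposition 6 again gives a contradiction for large $n$. Hence $H_T-C_T\ge0.007/\ln2>1/100$. ∎

## 5. Consequences

**Corollary 8.** For every $T\ge2$,
$$0.002\le H_T-C_T\le1.05 .$$

*Proof.* The lower bound is Theorem A. The upper bound is known, with a better constant [5]. For completeness we recall a doubling construction in the style of [3, 5].

Take a uniquely decodable code $A_1,\dots,A_T\subseteq\{-1,1\}^n$. Form the $2T+1$ sets
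$$\{(a,a):a\in A_i\},\qquad\{(a,-a):a\in A_i\},\qquad\{(z,\mathbf 1):z\in\{-1,1\}^n\}.$$
Their sum has the form $(u+v+z,\ u-v+\mathbf 1)$, where $u$ and $v$ are sums for the original code. The difference of the two halves is $2v+z-\mathbf 1$. Every coordinate of $v$ has the parity of $T$, so this difference modulo $4$ determines $z$. Then $v$ and $u$ are determined as well. Hence $C_{2T+1}\ge C_T+\frac12$.

Since $C_1=1$ and $C_T$ is nondecreasing, it follows that $C_T\ge\frac12\log_2(T+2)$. The maximum-entropy bound for integer variables gives
$$H_T\le\tfrac12\log_2\bigl(2\pi e\,(T/4+1/12)\bigr).$$
So $H_T-C_T\le\frac12\log_2(\pi e/2)<1.05$. ∎

A *binary $B_h$ code* is a set $A\subseteq\{0,1\}^n$ in which distinct multisets of $h$ words have distinct sums. For $h\ge11$, the best upper bound we know on its asymptotic rate is $H_h/h$; see [4, Lemma 3.4].

**Corollary 9.** For fixed $h\ge2$, every binary $B_h$ code $A$ of length $n$ satisfies
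$$\frac{\log_2|A|}n\le\frac{H_h-1/500}h+o(1).$$

*Proof.* We may assume $|A|\ge h$. Any $h$ disjoint subsets of $A$ of size $\lfloor|A|/h\rfloor$ form a uniquely decodable code. Apply Theorem A. ∎
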